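# Colored torus knot amplitudes from the Pieri rule

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In refined Chern-Simons (CS) theory, the $(n,nk+1)$ torus knot colored by a column is described by a rectangular Hall-Littlewood polynomial, and the same knot colored by a row is described by a $q$-Whittaker polynomial. Shakirov (arXiv:1308.3838) found these formulas and reduced them to two summation identities, whose proof was postponed. We show that the first identity holds term by term: after one product is telescoped, its sum over vertical strips becomes the sum that defines the Hall-Littlewood polynomial. The second identity is the transpose of the first. Taking a leading coefficient then gives the amplitudes at every rank and level, with their normalization. Beyond the definition of the theory, we use only formulas from Macdonald's book.

## 1 Introduction

CS theory produces polynomial invariants of knots colored by representations of $SU(N)$ [1]. For torus knots they are computed from two matrices $S$ and $T$, which represent $SL(2,\mathbb Z)$. Aganagic and Shakirov [2] refined this computation by passing from Schur to Macdonald polynomials $M_Y$, and Cherednik [3] recast it in terms of the double affine Hecke algebra (DAHA). The refined amplitude of the $(n,m)$ knot with color $R$ is determined by one vector, $\mathcal W_{R,n,m}|\varnothing\rangle$. Its Macdonald coefficients are called $\Gamma$-factors [4].

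Hall-Littlewood polynomials were noticed in the uncolored amplitudes in [5]. The main result of Shakirov [6] is the colored version of this observation:

$$\boxed{\ \mathcal W_{[1^r],n,nk+1}|\varnothing\rangle\ \propto\ T^k\,|\mathrm{HL}_{[n^r]}\rangle,\qquad \mathcal W_{[r],n,nk+1}|\varnothing\rangle\ \propto\ T^k\,|\mathrm{HL}'_{[r^n]}\rangle\ }\tag{1}$$

Here $\mathrm{HL}$ is a Hall-Littlewood polynomial and $\mathrm{HL}'$ is a reparametrized $q$-Whittaker polynomial. In [6], a stable limit of a recursion in $(n,m)$ reduces (1) to two identities, Theorems 4.1 and 4.2 of that paper. A proof of them, joint with Borodin, Corwin and Gorin, is announced there, but the appendix reserved for it is empty. We have not found that proof in the literature, so we cannot compare ours with it.

Several other works come close. For $r=1$ the identities amount to a summation formula of Garsia and Tesler [7]; see also [8]. For general $r$ we know of two routes to (1). Both start from the work of Gorsky and Neguţ [9], who identify the knot operators with elements of the spherical DAHA and prove stabilization and duality for them.

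* Di Francesco and Kedem [10, Theorem 2.17] compute the Dehn twists of the Macdonald difference operators in the polynomial representation of the DAHA. On the constant function these give Hall-Littlewood polynomials. This handles columns, and rows then require stabilization and duality. It is the closest relative of our argument.
* The raising operator formula of Blasiak, Haiman, Morse, Pun and Seelinger [11] covers all colors. It rests on the Haglund-Haiman-Loehr formula and on their theory of LLT polynomials in the elliptic Hall algebra.

Our proof needs none of these algebras, and uses no difference operators or contour integrals. Put $x_i=t^{-i}q^{A_i}$. We show that the suitably normalized Pieri coefficient for removing one box from each row $i\in I$ of a diagram $A$ is

$$\boxed{\ \prod_{i\in I,\ j\notin I}\frac{x_i-tx_j}{x_i-x_j}\ }$$

This is also the weight of $I$ in the definition of $\mathrm{HL}_{[n^r]}$, so there is no sum left to evaluate. The idea that normalized Pieri coefficients have this shape comes from Koornwinder's derivation of the Pieri rule, presented in [12, VI.6]. We prove the version we need directly.

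**Section 2** contains the definitions and the standard facts. In **Section 3** we compute the normalized Pieri coefficient. In **Section 4** we prove the two identities, numbered as in [6], and state (1) precisely. **Appendix A** derives (1) from the identities without the stable recursion of [6]. **Appendix B** lists a few corrections to the formulas printed in [6].

## 2 Macdonald polynomials and refined CS theory

**Definition 2.1.** For a Young diagram $A$, let $A^T$ be its transpose, $l(A)$ its length, $|A|$ its size, and $\|A\|=\sum_iA_i^2$. Its boxes are the pairs $(i,m)$ with $1\le m\le A_i$. In a product over boxes, $a$ and $l$ denote the arm and the leg. We write $(z)_m=\prod_{i=0}^{m-1}(1-zq^i)$.

Let $M_A$ be the monic Macdonald function, denoted $P_A$ in [12]. Let $F\{y_d\}$ be the result of replacing each power sum $p_d$ in $F$ by $y_d$. Set

$$M_RM_Y=\sum_AN^A_{R,Y}M_A,\qquad \underline G_A=\langle M_A,M_A\rangle_{q,t},\qquad \underline T_A=t^{\|A^T\|/2}q^{-\|A\|/2},$$

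$$\mathrm{HL}_A=M_A\big|_{q=0},\qquad \mathrm{HL}'_A=\Big(M_A\big|_{(q,t)\to(q^{-1},0)}\Big)\{(t^d-1)p_d\}.$$

**Definition 2.2.** The point $t^\rho q^A$ has coordinates $x_i=t^{-i}q^{A_i}$ for $i\ge1$, and $t^\rho$ is the case $A=\varnothing$. Infinite sums, products and limits are taken in the field of Laurent series in $t^{-1}$ over $\mathbb Q(q)$. Symmetric functions take rational values at these points, since summing geometric progressions gives

$$(1-t^d)\,p_d(t^\rho q^A)=-1+(1-q^d)(1-t^{-d})\sum_{(i,m)\in A}\big(q^{m-1}t^{1-i}\big)^d.\tag{2}$$

We write $1_I$ for the indicator vector of a set $I$ of positive integers, and

$$f(z)=\frac{1-tz}{1-z}.$$

**Theorem 2.1. Macdonald [12].**

(a) *Norm and specialization* [VI (6.19), (6.17)]:

$$\underline G_A=\prod_{\square\in A}\frac{1-q^{a+1}t^l}{1-q^at^{l+1}},\qquad M_A(t^\rho)=\prod_{\square\in A}\frac{q^a}{q^at^{l+1}-1}.\tag{3}$$

The second formula is the top coefficient in $u$ of the specialization $p_d=(1-u^d)/(1-t^d)$.

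(b) *Pieri rule* [VI.6 and VI (7.4)]. The coefficient $N^A_{R,Y}$ is zero unless $Y\subset A$ and $|A|=|Y|+|R|$. For $M_{[1^r]}=e_r$ it is zero unless $Y=A-1_I$ with $|I|=r$. In that case, with $x=t^\rho q^A$,

$$N^A_{[1^r],Y}=\prod_{\substack{i\in I,\ j\notin I\\ j<i}}\frac{1-qx_j/(tx_i)}{1-qx_j/x_i}\cdot\frac{1-tx_j/x_i}{1-x_j/x_i}.\tag{4}$$

(c) *Duality* [VI (4.14), (5.1)]. The function $M_A$ is unchanged by $(q,t)\to(q^{-1},t^{-1})$, and

$$M_A\Big\{(-1)^{d-1}\frac{1-q^d}{1-t^d}\,p_d\Big\}=\underline G_A\cdot\Big(M_{A^T}\big|_{q\leftrightarrow t}\Big).\tag{5}$$

(d) *Hall-Littlewood polynomials* [III (2.2)]. For $n\ge1$,

$$\mathrm{HL}_{[n^r]}(x_1,\dots,x_N)=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=r}}\ \prod_{i\in I}x_i^n\prod_{\substack{i\in I,\ j\notin I\\ j\le N}}f(x_j/x_i).\tag{6}$$

This is all that the two identities require. The rest of this section defines the amplitudes, following [2, 6], and is used only for Theorem 4.3.

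**Definition 2.3.** Fix $N\ge2$, a level $\ell\ge1$ and $\beta\in\mathbb C\setminus\mathbb Q$. Put $q^s=\exp\frac{2\pi is}{\ell+\beta N}$ and $t^s=q^{\beta s}$.

Consider symmetric polynomials in $N$ variables with product $1$. They have a basis $M_A$, where $l(A)\le N$ and $A$ is taken modulo columns of height $N$. Call $A$ *admissible* if $A_1-A_N\le\ell$. Let $\mathcal H$ be the span of the admissible basis elements, and let $|F\rangle\in\mathcal H$ be $F$ with its inadmissible terms dropped. The operators on $\mathcal H$ are

$$S|M_B\rangle=\sum_{A\text{ adm.}}D_A\,M_B(\xi_A)\,|M_A\rangle,\qquad T|M_B\rangle=T_B|M_B\rangle,\qquad \mathcal O_R|M_B\rangle=|M_RM_B\rangle,$$

where

$$\xi_A=\big(t^{\frac{N+1}2-i}q^{A_i-\frac{|A|}N}\big)_{i\le N},\qquad D_A=\frac{M_A(\xi_\varnothing)}{G_A},\qquad T_A=\underline T_A\,t^{-\frac{N|A|}2}q^{\frac{|A|^2}{2N}}.\tag{7}$$

Here $G_A$ is the squared norm of $M_A$ for Macdonald's torus scalar product, scaled so that $G_\varnothing=1$. The quantities (7) do not change when a column of height $N$ is added to $A$.

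**Theorem 2.2. Kirillov [13]; see also [2].** Up to scalars, $S$ and $T$ represent the generators $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ of $SL(2,\mathbb Z)$ on $\mathcal H$. In particular, $S$ is invertible.

**Definition 2.4.** The knot operator is $\mathcal W_{R,n,m}=U\mathcal O_RU^{-1}$, where $U$ represents any element of $SL(2,\mathbb Z)$ with first column $(n,m)$. The factor $\Gamma^{(n,m)}_{R|Y,\varnothing}$ is the coefficient of $|M_Y\rangle$ in $\mathcal W_{R,n,m}|\varnothing\rangle$, where $|\varnothing\rangle=|1\rangle$. The amplitude is $\langle\varnothing|S\,\mathcal W_{R,n,m}|\varnothing\rangle$.

## 3 Pieri sums and main lemma

Until Theorem 4.3, $q$ and $t$ are independent variables.

**Definition 3.1.** Put $\underline D_A=M_A(t^\rho)/\underline G_A$. For fixed $n$, the sums considered in [6] are

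$$\Sigma_R(A)=\sum_{|Y|=|A|-|R|}N^A_{R,Y}\left(\frac{\underline T_Y}{\underline T_A}\right)^n\frac{\underline D_Y}{\underline D_A}.$$

**Lemma 3.1. Main lemma.** Let $A$ and $Y=A-1_I$ be diagrams, with $|I|=r$, and let $x=t^\rho q^A$. Then

$$N^A_{[1^r],Y}\,\frac{\underline D_Y}{\underline D_A}=q^r\,t^{r(r-1)/2}\prod_{i\in I,\ j\notin I}f(x_j/x_i).$$

**Proof.** By (3),

$$\underline D_A=\frac{q^{-|A|}\,t^{-\sum_i(i-1)A_i}}{\eta_A},\qquad \eta_A=\prod_{\square\in A}\big(1-q^{-a-1}t^{-l}\big).\tag{8}$$

We rewrite $\eta_A$ as a product over pairs of rows:

$$\eta_A=\prod_{i<j}\ \prod_{m=1}^{A_i-A_j}f(q^{-m}t^{i-j}).\tag{9}$$

To check this, fix $i$ and $m\le A_i$, and let $l$ be the leg of the box in row $i$ with arm $m-1$. The condition $m\le A_i-A_j$ means $j>i+l$. The product over these $j$ telescopes to $1-q^{-m}t^{-l}$, which is the factor of that box.

Now pass from $A$ to $Y$ in (9). Only pairs of rows $i\in I$, $j\notin I$ are affected. If $j>i$, the difference of their lengths drops by one and the factor $f(x_j/x_i)$ disappears. If $j<i$, the difference grows by one and the factor $f(x_i/(qx_j))$ appears. With all products taken over $i\in I$, $j\notin I$, we get

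$$\frac{\underline D_Y}{\underline D_A}=q^r\,t^{\sum_{i\in I}(i-1)}\ \prod_{j>i}f(x_j/x_i)\ \prod_{j<i}f\Big(\frac{x_i}{qx_j}\Big)^{-1}.$$

In the same notation, (4) reads

$$N^A_{[1^r],Y}=\prod_{j<i}t^{-1}f\Big(\frac{x_i}{qx_j}\Big)\,f(x_j/x_i).$$

Multiply the two formulas. There are $\sum_{i\in I}(i-1)-r(r-1)/2$ pairs with $j<i$, which gives the stated power of $t$. ∎

**Lemma 3.2. Transposition.** Let $\sigma$ be the substitution $(q^{1/2},t^{1/2})\to(t^{-1/2},q^{-1/2})$ in rational functions. Then

$$\Sigma_R(A)=(-t)^{|R|}\,\underline G_R\ \sigma\big(\Sigma_{R^T}(A^T)\big).$$

**Proof.** The terms labeled by $Y$ and $Y^T$ agree, because

$$N^A_{R,Y}\frac{\underline G_A}{\underline G_Y}=\underline G_R\,\sigma\big(N^{A^T}_{R^T,Y^T}\big),\qquad M_A(t^\rho)=(-t)^{-|A|}\sigma(\underline D_{A^T}),\qquad \underline T_A=\sigma(\underline T_{A^T}).$$

The first equality is Theorem 2.1(c) applied to $M_RM_Y=\sum_A N^A_{R,Y}M_A$. The second follows from (3), since transposition exchanges arms and legs. The third follows from the definition of $\underline T$. ∎

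## 4 The two identities and $(n,nk+1)$ knots

**Theorem 4.1.** For $n\ge2$, $r\ge1$ and every diagram $A$,

$$\Sigma_{[1^r]}(A)=C_{n,r}\,\mathrm{HL}_{[n^r]}(t^\rho q^A),\qquad C_{n,r}=t^{r(n+r-1)/2}\,q^{-r(n-2)/2}.$$

**Proof.** Let $x=t^\rho q^A$. Since $\|A^T\|=\sum_i(2i-1)A_i$, for $Y=A-1_I$ we have $\underline T_Y/\underline T_A=(t/q)^{r/2}\prod_{i\in I}x_i$. Lemma 3.1 therefore gives

$$\Sigma_{[1^r]}(A)=C_{n,r}\sum_I\ \prod_{i\in I}x_i^n\prod_{i\in I,\ j\notin I}f(x_j/x_i),\tag{10}$$

where $I$ runs over the finitely many $r$-element sets for which $A-1_I$ is a diagram.

Take $N>l(A)$ in (6) and let $N\to\infty$. The left side tends to $\mathrm{HL}_{[n^r]}(t^\rho q^A)$. The terms for which $A-1_I$ is a diagram tend to the terms of the sum in (10). Two kinds of terms remain.

* Suppose $N\notin I$ and $A-1_I$ is not a diagram. Then some $i<N$ has $i\in I$, $i+1\notin I$ and $A_i=A_{i+1}$. The term contains $f(x_{i+1}/x_i)=f(1/t)=0$.
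* Suppose $N\in I$. The degree in $t$ of $f(x_j/x_i)$ is $1$ for $j<i$ and at most $0$ for $j>i$. So the term has degree at most $\sum_{i\in I}(i-1-ni)<-(n-1)N$. The sum of these terms obeys the same bound, and tends to $0$ because $n\ge2$. ∎

**Theorem 4.2.** For $n\ge2$, $r\ge1$ and every diagram $A$,

$$\Sigma_{[r]}(A)=C'_{n,r}\,\mathrm{HL}'_{[r^n]}(t^\rho q^A),\qquad C'_{n,r}=\frac{(-1)^{nr}\,t^{nr/2}\,q^{-r(n-2)/2}}{(t)_r}.$$

**Proof.** By Lemma 3.2 and Theorem 4.1,

$$\Sigma_{[r]}(A)=(-t)^r\,\frac{(q)_r}{(t)_r}\ q^{-r(n+r-1)/2}\,t^{r(n-2)/2}\ \sigma\big(\mathrm{HL}_{[n^r]}(t^\rho q^{A^T})\big).$$

The right side of (2) is invariant under $\sigma$ combined with transposition. Hence $y_d=\sigma\big(p_d(t^\rho q^{A^T})\big)$ satisfies $(1-q^{-d})y_d=(1-t^d)\,p_d(t^\rho q^A)$. Write (5) for the diagram $[r^n]$ with parameters $(q^{-1},0)$, and set $p_d=y_d$. It becomes

$$(-1)^{nr}\,\mathrm{HL}'_{[r^n]}(t^\rho q^A)=\prod_{i=1}^r(1-q^{-i})\cdot\sigma\big(\mathrm{HL}_{[n^r]}(t^\rho q^{A^T})\big).$$

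Combine the two displays, using $(q)_r=(-1)^rq^{r(r+1)/2}\prod_{i=1}^r(1-q^{-i})$. ∎

Put

$$F_{[1^r]}=C_{n,r}\,\mathrm{HL}_{[n^r]},\qquad F_{[r]}=C'_{n,r}\,\mathrm{HL}'_{[r^n]}.$$

In [6] the stable $\Gamma$-factors of the $(n,1)$ knot are found from the linear system $\sum_Y\underline\Gamma_Y\,M_Y(t^\rho q^A)=\Sigma_R(A)$, with one equation for each $A$. The theorems say that the Macdonald coefficients of $F_R$ solve it.

This solution is unique, because a symmetric function that vanishes at every $t^\rho q^A$ is zero. Indeed, take $N$ at least its degree and restrict to $l(A)\le N$. The points $(x_1,\dots,x_N)$ are Zariski dense, the other coordinates are fixed, and $p_1,\dots,p_N$ are algebraically independent polynomials in $x_1,\dots,x_N$.

The same two functions also give the exact answer before any limit is taken.

**Theorem 4.3.** Let $R=[1^r]$ or $[r]$, let $n\ge1$ and $k\in\mathbb Z$. For all $N$, $\ell$ and $\beta$ as in Definition 2.3,

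$$\mathcal W_{R,n,nk+1}|\varnothing\rangle=c\ T^k|F_R\rangle,\qquad c=q^{\frac{nr^2}{2N}-r}\ t^{-r(N+n-1)/2}.$$

The proof is in **Appendix A**. The equality extends by continuity to those rational $\beta$ at which its two sides are defined.

If $N>nr$ and $\ell\ge nr$, the diagrams of size $nr$ label distinct basis vectors of $\mathcal H$, and $T_Y/\underline T_Y$ is the same for all of them. We obtain the result in the form given in [6]:

$$\Gamma^{(n,nk+1)}_{R|Y,\varnothing}=\mathrm{const}\cdot\underline T_Y^{\,k}\cdot\big(\text{coefficient of }M_Y\text{ in }F_R\big),$$

with a nonzero constant independent of $Y$.

**Example: the trefoil.** For $n=2$ and $r=1$,

$$F_{[1]}=t\,\mathrm{HL}_{[2]}=t\,M_{[2]}+tq\,\frac{t^2-1}{1-qt}\,M_{[11]}.$$

These coefficients, including their normalization, are the ones found in [6] for the $(2,1)$ knot by solving a $2\times2$ system. One application of $T$ gives the trefoil.

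## 5 Conclusion and discussion

Hall-Littlewood polynomials appear in these amplitudes because each factor of (6) has a counterpart in the theory. The Pieri rule supplies the subsets $I$. The weights $\underline D$ in the $S$-matrix complete the Pieri coefficient to $\prod f(x_j/x_i)$. The $n$ twists supply $\prod x_i^n$.

**Difference operators.** The summands of (10) are, up to conventions, the coefficients of the operators of [10]. The amplitude needs only the values of these operators on the constant function. This is why the algebra they generate can be avoided.

**Other colors.** Lemma 3.2 holds for every $R$, but Lemma 3.1 uses the product formula for the Pieri coefficients. We make no claim about other shapes, or about the positivity observed in [6] and conjectured in [11].

## Appendix A: Proof of Theorem 4.3

We use three more standard facts about Macdonald polynomials in $N$ variables [12, VI (4.10), (4.17), (6.6), (6.11), and §9, Example 1]. First, $M_A=0$ for $l(A)>N$, and $M_{A+[1^N]}=e_NM_A$. Second,

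$$M_Y(\xi_A)\,M_A(\xi_\varnothing)=M_A(\xi_Y)\,M_Y(\xi_\varnothing).\tag{11}$$

Third, with $\nu(A)=\sum_i\big(\tfrac{N+1}2-i\big)A_i$ and $A_{ij}=A_i-A_j$,

$$M_A(\xi_\varnothing)=t^{-\nu(A)}\prod_{i<j\le N}\frac{(t^{j-i+1})_{A_{ij}}}{(t^{j-i})_{A_{ij}}},\qquad G_A=\prod_{i<j\le N}\frac{(t^{j-i+1})_{A_{ij}}\,(qt^{j-i-1})_{A_{ij}}}{(t^{j-i})_{A_{ij}}\,(qt^{j-i})_{A_{ij}}}.\tag{12}$$

Assume $n\ge2$ until the last paragraph.

**Finite rank.** Keep $q,t$ independent for now. Since $\sum_{i<j\le N}A_{ij}=2\nu(A)$, formula (12) says that $t^{\nu(A)}/D_A$ is the part of the product (9) with $j\le N$. The part with $j>N$ telescopes, so (8) gives

$$D_A=\underline D_A\,\big(qt^{(N-1)/2}\big)^{|A|}\prod_{(i,m)\in A}\big(1-q^{-m}t^{i-N}\big).\tag{13}$$

Let $A$ have $N$ rows with $A_N\ge r$, and put $x_i=t^{-i}q^{A_i}$. Apply Theorem 4.1 or 4.2 to $A+[L^N]$, where $L\ge0$. The sum runs over the diagrams $Y+[L^N]$ with $Y\subset A$ and $|Y|=|A|-r$. Adding the $L$ columns preserves $N^A_{R,Y}$, $D_A$ and $D_Y$, and multiplies $\underline T_Y/\underline T_A$ by $q^{rL}$.

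Divide the identity by $q^{nrL}$ and put $u=q^{-L}$. By (13) and the homogeneity of $F_R$, it becomes

$$\big(qt^{(N-1)/2}\big)^r\sum_YN^A_{R,Y}\left(\frac{\underline T_Y}{\underline T_A}\right)^n\frac{D_Y}{D_A}\prod_{(i,m)\in A/Y}\big(1-uq^{-m}t^{i-N}\big)=F_R\Big\{\sum_{i\le N}x_i^d+\frac{u^dt^{-dN}}{t^d-1}\Big\}.$$

Both sides are polynomials in $u$ and agree at infinitely many values, so we may set $u=0$. By (7),

$$\frac{T_Y}{T_A}=\frac{\underline T_Y}{\underline T_A}\,t^{\frac{Nr}2}q^{\frac{r^2}{2N}-\frac{r|A|}N},\qquad F_R(\xi_A)=t^{\frac{nr(N+1)}2}q^{-\frac{nr|A|}N}F_R(x_1,\dots,x_N).$$

Hence the identity at $u=0$ is

$$\sum_YN^A_{R,Y}\left(\frac{T_Y}{T_A}\right)^nD_Y=c\,D_A\,F_R(\xi_A).\tag{14}$$

Every class modulo columns of height $N$ has a representative with $A_N\ge r$. For that representative, the sum includes exactly once each class $Y$ for which $M_RM_Y$ contains the class of $A$.

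**Finite level.** Now specialize $q,t$ as in Definition 2.3. Since $\beta\notin\mathbb Q$, for integers $a,b$ we have $q^at^b=1$ exactly when $(a,b)\in\mathbb Z\cdot(\ell,N)$.

In $N$ variables the denominators of (4) are $1-q^at^b$ with $0<b<N$, so they do not vanish. Products of elementary symmetric polynomials expand unitriangularly in the $M_Y$, with coefficients polynomial in the Pieri coefficients. Therefore all $M_Y$ and $N^A_{R,Y}$ in $N$ variables stay finite. So do $F_R$ and, by (12), all $D_Y$. Thus (11) and (14) remain valid.

By (12), $M_Y(\xi_\varnothing)$ vanishes exactly when it contains the factor $1-q^\ell t^N$, that is, when $Y$ is inadmissible. By (11), $M_Y(\xi_A)=0$ for inadmissible $Y$ and admissible $A$. Hence for every symmetric polynomial $F$,

$$S|F\rangle=\sum_{A\text{ adm.}}D_A\,F(\xi_A)\,|M_A\rangle.\tag{15}$$

Take $F=M_RM_Y$ with $Y$ inadmissible. The right side of (15) is zero and $S$ is invertible, so $|M_RM_Y\rangle=0$. Consequently, for admissible $A$ only admissible $Y$ contribute to (14). By (15), the equations (14) are then the components of

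$$T^{-n}\,\mathcal O_R\,T^n\,S|\varnothing\rangle=c\,S|F_R\rangle.$$

The operator $U=T^kS^{-1}T^{-n}$ represents a matrix with first column $(n,nk+1)$, and $T|\varnothing\rangle=|\varnothing\rangle$. Therefore

$$\mathcal W_{R,n,nk+1}|\varnothing\rangle=T^kS^{-1}\,T^{-n}\mathcal O_RT^nS|\varnothing\rangle=c\,T^k|F_R\rangle.$$

**The unknot.** For $n=1$ take $U=T^{k+1}$, which gives $\mathcal W_{R,1,k+1}|\varnothing\rangle=T_R\,T^k|M_R\rangle$. We have $\mathrm{HL}_{[1^r]}=e_r=M_{[1^r]}$. For a row, [12, VI (4.9)] states that

$$M_{[r]}=\frac{(q)_r}{(t)_r}\,h_r\Big\{\frac{1-t^d}{1-q^d}\,p_d\Big\},$$

where $h_r$ is the complete symmetric function. It follows that $\mathrm{HL}'_{[r]}=(-1)^rq^{-r(r-1)/2}(t)_r\,M_{[r]}$. In both cases $cF_R=T_RM_R$, as required. ∎

## Appendix B: Conventions

Our statements differ from those printed in [6] in four places.

**The norm.** We take $\underline G_A$ and $G_A$ to be the squared norms, as the text of [6] prescribes. The product formulas printed there are inverted. For example, they give $\underline G_{[1]}=(1-t)/(1-q)$ instead of $(1-q)/(1-t)$. Our reading reproduces both the constant of [6, Theorem 4.2] and the trefoil example of that paper.

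**The constant.** The power of $t$ in $C_{n,r}$ is printed in [6] as $t^{r(r-2)/2}$. For $n=2$, $r=1$ and $A=[1]$ one has $\Sigma_{[1]}(A)=q(q-1)/t$ and $\mathrm{HL}_{[2]}(t^\rho q^A)=q(q-1)/t^2$. So the constant is $t$, as in our Theorem 4.1, and not $t^{-1/2}$.

**The range of $n$.** No range is specified in [6]. For $n=1$ both summation identities are false: at $A=\varnothing$ the sum is empty, while the right side is a nonzero multiple of $M_R(t^\rho)\ne0$. The amplitude formula (1) does hold for $n=1$, and Theorem 4.3 includes this case.

**The $S$-matrix.** The factor $q^{-|A|/N}$ in $\xi_A$ is not displayed in [6]. It makes the product of the coordinates equal to $1$, so that class functions on $SU(N)$ can be evaluated at $\xi_A$.
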